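\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\ED}{\mathsf{ED}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohtilde}{\tilde{\Oh}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sublinear-Time Gap Edit Distance\\ by Sampling a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kociumaka and Saha [FOCS 2020] showed that $\Ohtilde(\frac{n}{k}+k^2)$ time
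suffices to tell length-$n$ strings at edit distance at most $k$ from strings at
edit distance above $(3k+5)k$. We give a short, self-contained proof of their
theorem, with the same gap and without the $k^2$ term. The proof needs no
periodicity, pattern matching, hashing, or other edit distance algorithm.
A naive greedy scan solves the problem in near-linear time, and the count that it
outputs is additive under concatenation up to an error of $0$ or $1$. The count is
therefore a sum of bits, one for each node of a balanced binary tree, and we
estimate this sum by evaluating an $\Oh(\frac1k)$ fraction of the bits.

The same estimator, combined with the Landau--Vishkin recurrence, solves the
$k$ vs $\alpha k$ gap problem in $\Ohtilde(\frac{n+k^2}{\alpha})$ time for
$\alpha=\Oh(k)$. This implies the general trade-off of Kociumaka and Saha as well.
\end{abstract}

\section{Introduction}

The edit distance $\ED(X,Y)$ counts the fewest insertions, deletions, and
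substitutions of single characters that turn a string $X$ into a string
$Y$~\cite{Lev65}. Computing it exactly takes essentially quadratic time unless the
Strong Exponential Time Hypothesis fails~\cite{BI18}, but the algorithm of Landau
and Vishkin~\cite{LV88} decides whether $\ED(X,Y)\le k$ in $\Oh(n+k^2)$ time, where
$n=|X|$. An algorithm that leaves most of the input unread has to be given some
slack. In the $k$ vs $k'$ \emph{gap edit distance problem}, it must answer YES if
$\ED(X,Y)\le k$ and NO if $\ED(X,Y)>k'$, and it may answer anything in between.
The first sublinear-time algorithms for this problem are due to Batu et
al.~\cite{BEKMRRS03} and to Andoni and Onak~\cite{AO12}.

\subsubsection*{Results on Gap Edit Distance}

The quadratic gap, $k'=\Theta(k^2)$, has served as the benchmark since Goldenberg,
Krauthgamer, and Saha~\cite{GKS19} handled it in $\Ohtilde(\frac nk+k^3)$
time.\footnote{We use $\Ohtilde(\cdot)$ to suppress powers of $\log n$, $\log k$,
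and $\log\frac1\delta$, where $\delta$ is the error probability.}
Kociumaka and Saha~\cite{KS20} lowered the bound to $\Ohtilde(\frac nk+k^2)$. Their
algorithm is greedy, and most of their proof goes into an approximate longest common
extension oracle, which tests for periodicity and locates the places where a period
breaks. Brakensiek, Charikar, and Rubinstein~\cite{BCR20} independently found the
same greedy algorithm. Their oracle, based on hashing, is simpler but takes
$\Ohtilde(n/\sqrt k)$ time in total.

Later work reaches or beats the bound of~\cite{KS20} by other routes. Goldenberg,
Kociumaka, Krauthgamer, and Saha~\cite{GKKS22} gave a short reduction that samples
blocks of all lengths. With the almost-linear-time approximation algorithm of Andoni
and Nosatzki~\cite{AN20} as a subroutine, it runs in $n^{1+o(1)}/k$ time. They remove
the $n^{o(1)}$ factor, and in fact obtain $\Ohtilde(n/k^{1.5})$ time, through a
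recursion that alternates between the gap problem and a shifted variant of it.
The algorithms of~\cite{BCFN22,BCFK24} handle much narrower gaps, building on the
framework of Andoni, Krauthgamer, and Onak~\cite{AKO10}.

\paragraph*{Quadratic Gap Edit Distance}
We solve the $k$ vs $(3k+5)k$ problem in $\Ohtilde(1+\frac{n}{k+1})$ time
(Theorem~\ref{thm:quadratic}). This implies the main theorem of Kociumaka and
Saha~\cite[Theorem~3.5]{KS20}, constants in the gap included. The running time is
not a record; the contribution is the proof. It relies on no result about strings,
and its only tools are the union bound, Markov's and Chebyshev's inequalities, and a
majority vote.

\paragraph*{$k$ vs $\alpha k$ Gap Edit Distance}
For $\alpha=\Oh(k)$, Kociumaka and Saha also solve the $k$ vs
$k+3(k+1)(\alpha-1)$ problem in
$\Ohtilde(\frac n\alpha+k^2+\frac k\alpha\sqrt{nk})$ time~\cite[Theorem~4.5]{KS20}.
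We solve the $k$ vs $\alpha k$ problem in $\Ohtilde(\frac{n+k^2}{\alpha})$ time
(Theorem~\ref{thm:tradeoff}). Since $\alpha k\le k+3(k+1)(\alpha-1)$, their second
theorem follows too.

\subsection*{Technical Overview}

We begin with a near-linear-time algorithm. Sample the positions of $X$ at rate
$\Ohtilde(\frac1k)$ and scan the sample $S$ from left to right, maintaining the set
of shifts $s\in[-k\dd k]$ that have satisfied $X[x]=Y[x+s]$ so far. Whenever no
shift is left, count one and start afresh. The final count $z(S)$ is at most $k$ on
YES instances and, with good probability, at least $1.2k$ on NO instances. The scan
spends $\Oh(k)$ time per sampled position, which is too slow by a factor of $k$.

The algorithms of~\cite{KS20,BCR20} accelerate a scan of this kind. We leave the scan
as it is and estimate its output. If a list of positions $R$ is split into a left
part $R_1$ and a right part $R_2$, then
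\[
  z(R)-z(R_1)-z(R_2)\in\{0,1\}.
\]
Halve $S$ recursively, and call this bit the \emph{defect} of the node $R$. The
defects of all the nodes add up to exactly $z(S)$. To tell whether a sum of bits is
at most $k$ or at least $1.2k$, it is enough to look at each bit with probability
$\Oh(\frac1k)$. The defects on one level of the tree cost $\Ohtilde(n)$ time
altogether, so the ones we look at cost $\Ohtilde(\frac nk)$ time in expectation.

For narrower gaps, we apply the same estimator to the cost of an alignment with free
endpoints, whose defects lie between $0$ and $2k$.

\subsubsection*{Organization}

Section~\ref{sec:prelim} fixes the notation and records two elementary facts.
Section~\ref{sec:quadratic} proves the quadratic gap theorem.
Section~\ref{sec:tradeoff}, on which that proof does not depend, treats narrower
gaps.

\subsubsection*{Further Remarks}

Several ingredients are borrowed. Restarting greedily with an arbitrary shift is the
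idea of~\cite{KS20,BCR20}. The sample $S$, the union bound in
Lemma~\ref{lem:gap}, and (up to a small change) the walks of
Section~\ref{sec:prelim} come from the warm-up algorithm
of~\cite[Section~2]{GKS19}. The optimality of the scan is the textbook argument for
stabbing intervals. Sampling a telescoping sum of corrections is the principle behind
multilevel Monte Carlo methods~\cite{Gil08}.

The closest earlier work is~\cite{GKKS22}, from which we take the idea of sampling
intervals of all lengths at one common rate. There, the sample is searched for a
single pair of blocks at large edit distance, so each sampled pair is a new instance
of a gap problem. Here, the sample is used to estimate a sum of exactly computable
defects, and no further gap problem arises. We are not aware of an earlier use of
this estimator for edit distance.

The paper~\cite{KS20} also contains an embedding into Hamming distance and an
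approximation scheme for aperiodic strings. We do not address these two results.

\section{Preliminaries}\label{sec:prelim}

Strings are indexed from $0$, and $[a\dd b)$ and $[a\dd b]$ denote intervals of
integers. We write $n=|X|$ and assume $n\ge2$. Algorithms have random access to $X$
and $Y$ and only test characters for equality. A \emph{sample at rate $\rho$}
contains each element independently with probability $\rho$. As in~\cite{KS20}, a
sample $S$ of $[0\dd n)$ is listed in increasing order in $\Oh(1+|S|)$ time by
drawing geometrically distributed skips. A \emph{sublist} of a list is always
contiguous.

If $k=0$, we compare the strings directly in $\Oh(n)$ time. If $||X|-|Y||>k$, we
answer NO. If neither applies and $n\le k$, then $\ED(X,Y)\le 2k$, so YES is a valid
answer whenever $k'\ge2k$. Hence, we assume from now on that
\begin{equation}\label{eq:wlog}
  1\le k<n \qquad\text{and}\qquad ||X|-|Y||\le k .
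\end{equation}

\paragraph*{Shifts and walks}
A \emph{shift} is an integer $s\in[-k\dd k]$. A position $x\in[0\dd n)$ is an
\emph{$s$-mismatch} if $x+s\notin[0\dd|Y|)$ or $X[x]\ne Y[x+s]$. A \emph{walk} moves
between states $(x,s)\in[0\dd n]\times[-k\dd k]$. A \emph{forward} move
$(x,s)\to(x+1,s)$ costs $1$ if $x$ is an $s$-mismatch and is free otherwise. A
\emph{sideways} move $(x,s)\to(x,s\pm1)$ costs $1$. A walk \emph{crosses} $[a\dd b)$
if it leads from $(a,s)$ to $(b,s')$ for some shifts $s,s'$.

\begin{fact}\label{fct:walk}
If a walk of cost $c$ crosses $[0\dd n)$, then $\ED(X,Y)\le c+3k$.
\end{fact}
\begin{proof}
Let $D(x,s)$ be the edit distance between $X[0\dd x)$ and the prefix of $Y$ formed by
the characters with indices below $x+s$. A forward move appends $X[x]$ to the first
string, and it appends $Y[x+s]$, if it exists, to the second. A sideways move changes
the second string by at most one character. Thus, no move increases $D$ by more than
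its cost. Adding at most $k$ sideways moves at the start and at most $2k$ at the end,
we get a walk from $(0,0)$, where $D=0$, to $(n,|Y|-n)$, where $D=\ED(X,Y)$.
\end{proof}

\paragraph*{Amplification}
It will be enough to design tests with constant error and small expected time.

\begin{fact}\label{fct:amplify}
Suppose that a test for a gap problem is correct with probability at least $0.8$, and
that its expected running time on YES instances is at most a known bound $\tau$. Then,
for every $0<\delta\le\frac12$, the problem can be solved with error probability at
most $\delta$ in $\Oh(\tau\log\frac1\delta)$ worst-case time.
\end{fact}
\begin{proof}
Stop the test after $10\tau$ steps, answering NO if it has not finished. By Markov's
inequality, it is still correct with probability at least $0.7$. Return the majority
answer of $\Oh(\log\frac1\delta)$ independent runs.
\end{proof}

\section{Quadratic Gap Edit Distance}\label{sec:quadratic}

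Let $R$ be an increasing list of positions of $X$. We call $R$ \emph{consistent} if,
for some shift $s$, it contains no $s$-mismatch. A \emph{cut set} of $R$ is a set
$C\subseteq R$ such that every sublist of $R$ that avoids $C$ is consistent. Let
$z(R)$ be the smallest size of a cut set of $R$. This number is computed by
Algorithm~\ref{alg:scan}, and it has the following property with $w=1$.

\begin{definition}
A function $f\ge0$ on the non-empty sublists of a list is \emph{$w$-additive} if
$f(R)\le w$ whenever $|R|=1$, and $0\le f(R_1R_2)-f(R_1)-f(R_2)\le w$ whenever $R_2$
immediately follows $R_1$.
\end{definition}

\begin{algorithm}[ht]
\caption{\textsf{Scan}$(R)$}\label{alg:scan}
$c:=0$; $A:=[-k\dd k]$\;
\ForEach{$x\in R$, from left to right,}{
  $A:=\{s\in A : x\text{ is not an $s$-mismatch}\}$\;
  \lIf{$A=\emptyset$}{$c:=c+1$ and $A:=[-k\dd k]$}
}
\Return{$c$}\;
\end{algorithm}

\begin{lemma}\label{lem:scan}
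For non-empty $R$, Algorithm~\ref{alg:scan} returns $z(R)$ in $\Oh(k|R|)$ time.
Moreover, $z$ is $1$-additive.
\end{lemma}
\begin{proof}
The time bound is immediate. The $c$ positions at which $A$ becomes empty form a cut
set. Each of them ends an inconsistent sublist, namely the one scanned since $A$ was
last set to $[-k\dd k]$. These $c$ sublists are disjoint, and every cut set meets all
of them. Hence, $c=z(R)$.

Clearly $z(R)\le|R|$. A cut set of $R_1R_2$ splits into a cut set of $R_1$ and a cut
set of $R_2$. Conversely, a cut set of $R_1$, a cut set of $R_2$, and the first
element of $R_2$ together form a cut set of $R_1R_2$. Thus,
$z(R_1)+z(R_2)\le z(R_1R_2)\le z(R_1)+z(R_2)+1$.
\end{proof}

The value of $z$ on a sparse sample separates YES instances from NO instances.

\begin{lemma}\label{lem:gap}
Let $S$ be a sample of $[0\dd n)$ at rate $\rho=\min(1,\frac2k\ln(30nk))$. If
$\ED(X,Y)\le k$, then $z(S)\le k$. If $\ED(X,Y)>(3k+5)k$, then $z(S)\ge1.2k$ with
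probability at least $0.9$.
\end{lemma}
\begin{proof}
Consider an alignment with at most $k$ edits. Charge to $e\in[0\dd n]$ the deletion
or substitution of $X[e]$ and any insertion directly after the prefix $X[0\dd e)$.
For each charged $e$, add to $C$ the first element of $S$ that is at least $e$, if
there is one. Then $|C|\le k$. If a sublist of $S$ runs from $x$ to $x'$ and avoids
$C$, then nothing in $[x\dd x']$ is charged. The alignment therefore matches
$X[x\dd x']$ exactly with $Y[x+s\dd x'+s]$ for some $s$, and $|s|\le k$ because there
are at most $k$ edits. So $C$ is a cut set, which proves the first claim.

For the second claim, fix a position $a$ and a shift $s$ such that $[a\dd n)$
contains more than $\frac k2$ $s$-mismatches. The sample misses the first
$\lfloor\frac k2\rfloor+1$ of them with probability at most
$(1-\rho)^{k/2}\le\frac1{30nk}$. There are at most $3nk$ pairs $(a,s)$, so the
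following holds with probability at least $0.9$: for every shift $s$, every interval
with no sampled $s$-mismatch has at most $\frac k2$ $s$-mismatches in all.

Assume this event, and take a cut set $C$ of $S$ of size $z=z(S)$. Removing $C$ from
$[0\dd n)$ leaves $z+1$ intervals, possibly empty. The sampled positions in each
interval are consistent, so the interval has at most $\frac k2$ $s$-mismatches for
some shift $s$ of its own. Walk through each interval with its shift, paying at most
$1$ for each position in $C$ and at most $2k$ for each of the $z$ changes of shift.
By Fact~\ref{fct:walk},
\[
  \ED(X,Y)\le (z+1)\tfrac k2+z+2kz+3k=(2.5k+1)z+3.5k .
\]
If $z<1.2k$, this is less than $3k^2+4.7k\le(3k+5)k$.
\end{proof}

It remains to estimate $z(S)$ without scanning all of $S$. The next result, proved in
Section~\ref{sec:estimate}, does this for any $w$-additive function. The parameter
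$\mu$ is non-zero only in Section~\ref{sec:tradeoff}.

\begin{proposition}\label{prp:estimate}
Let $f$ be a $w$-additive function on a list $L$ of $m\ge1$ items, let $w,t>0$, and
let $p=\min(1,\frac{1200w}{t})$. There is a test that, with probability at least
$0.9$, returns YES if $f(L)\le t$ and NO if $f(L)\ge1.2t$. If each value $f(R)$ can
be computed in $\Oh(\lambda|R|+\mu f(R))$ time, where $\lambda\ge1$ and $\mu\ge0$,
then the test takes $\Oh\big(m+p\,(\lambda m+\mu f(L))\log(2m)\big)$ expected time.
\end{proposition}

\begin{theorem}\label{thm:quadratic}
Given strings $X$ and $Y$, an integer $k\ge0$, and $0<\delta\le\frac12$, one can
distinguish $\ED(X,Y)\le k$ from $\ED(X,Y)>(3k+5)k$, with error probability at most
$\delta$, in $\Oh(1+\frac{n}{k+1}\log^2n\log\frac1\delta)$ worst-case time.
\end{theorem}
\begin{proof}
Assume~\eqref{eq:wlog} and draw the sample $S$ of Lemma~\ref{lem:gap}. If $S$ is
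empty, then $z(S)=0$, and we answer YES. Otherwise, we run the test of
Proposition~\ref{prp:estimate} with $L=S$, $f=z$, and $t=k$. By Lemma~\ref{lem:scan},
we may take $w=1$, $\lambda=k$, and $\mu=0$. The sample and the test each fail with
probability at most $0.1$. Since $p\lambda\le1200$, the expected running time is
$\Oh(1+\Exp|S|\cdot\log n)=\Oh(\frac nk\log^2n)$. Fact~\ref{fct:amplify} completes
the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:estimate}}\label{sec:estimate}

Build a binary tree with root $L$ in which each sublist $R$ with $|R|\ge2$ has its
two halves $R_1,R_2$ as children, their lengths differing by at most one. Define the
\emph{defect} of a node $R$ as
\[
  \Delta(R)=\begin{cases}
    f(R)-f(R_1)-f(R_2) & \text{if }|R|\ge2,\\
    f(R) & \text{if }|R|=1.
  \end{cases}
\]
The test samples the nodes at rate $p$, computes
$Z=\frac1p\sum_{R\text{ sampled}}\Delta(R)$, and returns YES if and only if
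$Z\le1.1t$.

\paragraph*{Correctness}
Write $F=f(L)$. In the sum of all defects, the value $f(R)$ of every node other than
the root occurs once with each sign. Hence, $\sum_R\Delta(R)=F$. Since
$0\le\Delta(R)\le w$, we get
\[
  \Exp Z=F
  \qquad\text{and}\qquad
  \Var Z=\frac{1-p}{p}\sum_R\Delta(R)^2\le\frac{1-p}{p}\,wF\le\frac{tF}{1200}.
\]
We now apply Chebyshev's inequality. If $F\le t$, then
$\Pr[Z>1.1t]\le\Var Z/(\frac t{10})^2\le\frac1{12}$. If $F\ge1.2t$, then
$F-1.1t\ge\frac F{12}$, and so
$\Pr[Z\le1.1t]\le\Var Z/(\frac F{12})^2\le\frac{0.12t}{F}\le\frac1{10}$.

\paragraph*{Running time}
Visiting the $2m-1$ nodes takes $\Oh(m)$ time. The defect of a sampled node $R$ takes
$\Oh(\lambda|R|+\mu f(R))$ time, because $f(R_1)+f(R_2)\le f(R)$. On each of the
$\Oh(\log(2m))$ levels, the lengths $|R|$ add up to at most $m$ and, by the same
inequality, the values $f(R)$ add up to at most $F$. Every node is sampled with
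probability $p$, which gives the stated bound.\qed

\section{Improved Approximation Ratio}\label{sec:tradeoff}

The function $z$ treats all changes of shift alike, which is why it only resolves a
quadratic gap. For narrower gaps, we charge each change its actual cost. Let $W(I)$
be the least cost of a walk that crosses an interval $I$. Cut $[0\dd n)$ into a list
$L$ of $\lceil\frac nk\rceil$ consecutive blocks of length at most $k$, and identify
each sublist of $L$ with the interval that it covers.

\begin{lemma}\label{lem:W}
The function $W$ is $2k$-additive on $L$. If $\ED(X,Y)\le k$, then $W(L)\le2k$.
\end{lemma}
\begin{proof}
Forward moves alone cross a block at cost at most $k$. A walk that crosses $R_1R_2$
splits into a walk crossing $R_1$ and a walk crossing $R_2$. Conversely, two such
walks can be joined by at most $2k$ sideways moves.

Given an alignment with at most $k$ edits, start at $(0,0)$. Simulate a match or a
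substitution by a forward move, an insertion by a move $(x,s)\to(x,s+1)$, and a
deletion by the moves $(x,s)\to(x+1,s)\to(x+1,s-1)$. The shift stays within
$[-k\dd k]$, matches are free, and every edit costs at most~$2$.
\end{proof}

This section uses two published results. A \emph{longest common extension} (LCE)
query asks for the length of the longest common prefix of two given suffixes of a
string.

\begin{fact}[Gawrychowski, Kociumaka, Rytter, and Wale\'n~\cite{GKRW16}]\label{fct:lce}
Any $q$ LCE queries on a string of length $N$ can be answered online in
$\Oh(q\log N+N\log^*N)$ total time, using only equality tests on characters.
\end{fact}

\begin{fact}[Landau and Vishkin~\cite{LV88}]\label{fct:lv}
For $k\ge1$, one can decide whether $\ED(X,Y)\le k$ using $\Oh(k^2)$ LCE queries on
$X\#Y$, where $\#$ is a new symbol, and $\Oh(k^2)$ further time.
\end{fact}

The method of Landau and Vishkin also evaluates $W$, as we verify in
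Section~\ref{sec:evaluate}.

\begin{proposition}\label{prp:evaluate}
Given an interval $I\subseteq[0\dd n)$, the value $W(I)$ can be computed in
$\Ohtilde(|I|+k\,(W(I)+1))$ time.
\end{proposition}

\begin{theorem}\label{thm:tradeoff}
Given strings $X$ and $Y$, positive integers $k$ and $\alpha=\Oh(k)$, and
$0<\delta\le\frac12$, one can distinguish $\ED(X,Y)\le k$ from $\ED(X,Y)>\alpha k$,
with error probability at most $\delta$, in $\Ohtilde(\frac{n+k^2}{\alpha})$
worst-case time.
\end{theorem}
\begin{proof}
If $\alpha<8$, we check the lengths and then solve the problem exactly in
$\Ohtilde(n+k^2)$ time by Facts~\ref{fct:lce} and~\ref{fct:lv}. Otherwise, we
assume~\eqref{eq:wlog} and run the test of Proposition~\ref{prp:estimate} on the list
of blocks $L$, with $f=W$, $w=2k$, and $t=\frac{\alpha k}2$. If $\ED(X,Y)\le k$, then
$W(L)\le2k\le t$ by Lemma~\ref{lem:W}. If $\ED(X,Y)>\alpha k$, then
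$W(L)>(\alpha-3)k\ge1.2t$ by Fact~\ref{fct:walk}. The test is therefore correct with
probability at least $0.9$.

We have $m=\Oh(\frac nk)=\Oh(\frac n\alpha)$ and $p=\Oh(\frac1\alpha)$, and
Proposition~\ref{prp:evaluate} allows $\lambda=\mu=\Ohtilde(k)$. On YES instances,
where $W(L)\le2k$, the expected running time is thus
$\Ohtilde(m+p\,(km+k^2))=\Ohtilde(\frac{n+k^2}\alpha)$. Fact~\ref{fct:amplify}
completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:evaluate}}\label{sec:evaluate}

Let $I=[a\dd b)$. For $x\ge a$, let $\nxt(x,s)$ be the first $s$-mismatch in
$[x\dd b)$, or $b$ if there is none. This value is non-decreasing in $x$. For every
shift $s$ and every $i\ge1$, define
\[
  d_{0,s}=\nxt(a,s),\qquad
  M_{i,s}=\max(d_{i-1,s}+1,\ d_{i-1,s-1},\ d_{i-1,s+1}),\qquad
  d_{i,s}=\nxt(M_{i,s},s),
\]
omitting the terms whose shift is outside $[-k\dd k]$. The algorithm computes these
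values for $i=0,1,\ldots$ and returns the first $i$ such that $d_{i,s}=b$ for
some~$s$.

\paragraph*{Correctness}
Consider walks that start at position $a$, with any shift. It suffices to show that
$d_{i,s}$ is the largest $x\le b$ such that one of them reaches $(x,s)$ at cost at
most $i$. This is clear for $i=0$, so let $i\ge1$ and use induction. Some walk of
cost at most $i-1$ can be extended to $(\min(M_{i,s},b),s)$ by at most one move, and
from there to $(d_{i,s},s)$ by free moves. Conversely, take a walk of cost at most
$i$ that ends at $(x,s)$ with $x\le b$. Let $(x',s)$ be its state after the last move
of cost $1$, or its first state if there is no such move. Then $x'\le M_{i,s}$, either
by the inductive hypothesis or because $x'=a$. There is no $s$-mismatch in
$[x'\dd x)$, so $x\le\nxt(x',s)\le\nxt(M_{i,s},s)=d_{i,s}$.

\paragraph*{Running time}
The algorithm evaluates $\nxt$ exactly $(2k+1)(W(I)+1)$ times. An evaluation is
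trivial if $x\ge b$ or $x+s\notin[0\dd|Y|)$. Otherwise, it is one LCE query on
$X[a\dd b)\#Y'$, where $Y'$ is the part of $Y$ with indices in $[a-k\dd b+k)$. This
string has length $\Oh(|I|+k)$, so Fact~\ref{fct:lce} gives the stated bound.\qed

\end{document}
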